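\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{An Answer for Every Value Set to a Problem of Aldous on Exchangeable Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aldous asked whether the laws of the individual partial sums of an exchangeable sequence determine the law of the sequence. Lin showed that they need not, even for values in $\{0,1,2,3\}$. We decide the question for every Borel set of values: the answer is positive exactly when the set satisfies at most one independent affine relation over $\mathbb{Q}$. We also find sharp thresholds when $k$ partial sums are observed jointly, when the size of the mixing measure is restricted, and for mixtures of normal laws or of compound Poisson processes.
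\end{abstract}

\section{Introduction}

By de Finetti's theorem, an exchangeable sequence is an iid sample from a random probability measure. The law of the sequence identifies the law of that random measure, called the mixing measure. One may ask how much information can be discarded before this identification fails. Aldous \cite[p.~20]{A} suggested keeping only the law of each partial sum.

\begin{q}\label{q1}
Two real exchangeable sequences $X$ and $Y$ have partial sums $S_n$ and $T_n$, and $S_n=_dT_n$ for each $n$. Must $X=_dY$?
\end{q}

Evans and Zhou \cite{EZ} gave a counterexample with signed values, and proved uniqueness among countable mixtures of nonnegative iid sequences. The main theorem of Lin \cite{L} is a counterexample with values in $\{0,1,2,3\}$. Lin also proved uniqueness for three values and for discrete, rationally independent sets of values, and proposed the heuristic that arithmetic dependence among the values is what obstructs uniqueness. We know of no later progress on the question.

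Our main result replaces this heuristic by a necessary and sufficient condition. A relation on a set $A\subset\R$ is an equality between two sums of equally many elements of $A$, such as $0+2=1+1$. We will show that for every Borel set $A$, \emph{Question~\ref{q1} has a positive answer for $A$-valued sequences if and only if the relations on $A$ span a space of dimension at most one.} The set may be uncountable, unbounded and signed, and no moments are assumed. Thus uniqueness fails for any four integers, holds for $\{0,1,2,\sqrt2\}$, and fails for $\{0,1,2,\sqrt2,2\sqrt2\}$.

When single sums are not enough, one can try observing several together.

\begin{q}\label{q2}
Fix $k$. Do the $k$-dimensional marginals of $(S_n)$ determine the law of $X$?
\end{q}

We will see that no $k$ suffices, even for bounded nonnegative integer values. For a set $A$ of integers the answer is positive exactly when $|A|\le 2k+1$. More generally we give an exact criterion, for every $k$, that covers all finite sets and all subsets of $[0,\infty)$ without accumulation points.

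Two other results on Question~\ref{q1} can be made sharp. First, the countability hypothesis of Evans and Zhou can be weakened to zero length, and it is needed for only one of the two sequences. Finite length is not enough: we give a counterexample whose mixing measures live on a segment and on an ellipse. Second, mixtures of normal laws, a case left open in \cite{L}, are determined by the laws of $S_n$, $n\in\Lambda$, exactly when $\sum_{n\in\Lambda}1/n=\infty$.

Lin also studies a version in continuous time, which he attributes to \v Cern\'y.

\begin{q}\label{q3}
Is a mixture of L\'evy processes determined by its one-dimensional marginals?
\end{q}

For compound Poisson processes with jumps in $A$, the answer is given by counting the relations on $A\cup\{0\}$.

Section 2 treats Questions~\ref{q1} and \ref{q2}, and Section 3 treats Question~\ref{q3}. The main results are Theorems~\ref{main} and \ref{maink}, proved in Subsections~\ref{count}--\ref{pos}. Subsections~\ref{small} and \ref{normal} can be read independently of them.

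\section{The Problem in Discrete Time}

Let $P(\R)$ be the space of Borel probability measures on $\R$. For a Borel set $A$ put $F_A=\{\mu\in P(\R):\mu(A)=1\}$, and let $P^+=F_{[0,\infty)}$. Throughout, $X$ and $Y$ are exchangeable with mixing measures $\Theta_1$ and $\Theta_2$. Thus $X$ has law $\int\mu^{\mathbb N}d\Theta_1(\mu)$, and $X=_dY$ if and only if $\Theta_1=\Theta_2$. We set $S_0=T_0=0$.

\begin{defn}
Write $X\sim_kY$ if $(S_{n_1},\dots,S_{n_k})=_d(T_{n_1},\dots,T_{n_k})$ whenever $0\le n_1\le\dots\le n_k$. A measurable class $L\subset P(\R)$ is \textbf{$k$-good} if $X\sim_kY$ and $\Theta_1(L)=\Theta_2(L)=1$ together imply $\Theta_1=\Theta_2$. For $k=1$ we say \textbf{good}, as in \cite{L}.
\end{defn}

Given integers $m_1,\dots,m_k\ge0$, cut the first $m_1+\dots+m_k$ terms of a sequence $x$ into consecutive blocks of these lengths, and let $D^m(x)\in\R^k$ be the vector of block sums. Then $X\sim_kY$ means that $D^m(X)=_dD^m(Y)$ for all $m$. For $t\in\R^k$, conditional independence gives
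\begin{equation}\label{block}
\E\,e^{\langle t,D^m(X)\rangle}=\int\prod_{j=1}^k\Big(\int e^{t_jx}\,d\mu(x)\Big)^{m_j}d\Theta_1(\mu).
\end{equation}

\subsection{Known Results}

The earlier results all concern $k=1$.

\begin{prop}[Evans and Zhou \cite{EZ}]
The class $P(\R)$ is not good, but every countable subclass of $P^+$ is.
\end{prop}

\begin{prop}[Lin \cite{L}]
The class $F_A$ is not good for $A=\{0,1,2,3\}$. It is good if $|A|\le3$, or if $A$ is linearly independent over $\mathbb{Q}$ and has no accumulation point.
\end{prop}

Lin's counterexample rests on the sharp Cram\'er--Wold theorem of Cuesta-Albertos, Fraiman and Ransford \cite{CFR}. That theorem says that the projections along a set of directions determine compactly supported laws exactly when no nonzero homogeneous polynomial vanishes on the set. We take from \cite{L} this reduction to polynomials, and the idea of finding polynomials by counting dimensions. What remains is to decide exactly when a polynomial exists, and to handle infinite sets, where the theorem of \cite{CFR} does not apply.

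Newman \cite{N} has recently studied a different uniqueness problem, in which the data are the joint law of a fixed number of coordinates of $X$.

\subsection{Counting the Relations on the Value Set}\label{count}

\begin{defn}
A \textbf{relation} on $A\subset\R$ is a finitely supported $c:A\to\mathbb{Z}$ with $\sum_ac_a=0$ and $\sum_ac_aa=0$. Let $R(A)$ be the real span of the relations, and let $\rho(A)=\dim R(A)$, possibly infinite.
\end{defn}

If $A$ is finite and nonempty, and its differences span a space of dimension $r$ over $\mathbb{Q}$, then $\rho(A)=|A|-1-r$.

\begin{thm}\label{main}
For every Borel set $A\subset\R$, the class $F_A$ is good if and only if $\rho(A)\le1$.
\end{thm}

We prove this together with its extension to $k$ sums. Functions on $A$ are multiplied and exponentiated pointwise, and functions on subsets of $A$ are extended by zero. Write $\one$ for the constant function $1$, and put $\iota(a)=a$ and $e_t(a)=e^{ta}$. For finite $A$ and $t\in\R^k$, define
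\begin{gather*}
K_A(t)=\{c\in\R^A:\ ce_{t_j}\in R(A)\text{ for }j=1,\dots,k\},\\
\rho_k(A)=\min_{t\in\R^k}\dim K_A(t).
\end{gather*}
If $B\subset A$ then $K_B(t)\subset K_A(t)$, so $\rho_k(B)\le\rho_k(A)$. For infinite $A$, let $\rho_k(A)$ be the supremum of $\rho_k$ over finite subsets. Note that $\rho_1=\rho$.

Say that $A$ has \textbf{finite fibers} if $\{x\in A^n:x_1+\dots+x_n=s\}$ is finite for all $n$ and $s$. Subsets of $[0,\infty)$ without accumulation points have finite fibers. So does every $A$ with $\rho(A)<\infty$. Indeed, all relations are then supported in one finite set $B$, and if $x,y\in A^n$ have the same sum, every entry of $y$ lies in $B\cup\{x_1,\dots,x_n\}$. Hence Theorem~\ref{main} follows from the case $k=1$ of the next result.

\begin{thm}\label{maink}
Let $A\subset\R$ be Borel and let $k\ge1$.
\begin{enumerate}
\item[(a)] If $\rho_k(A)\ge2$, then $F_A$ is not $k$-good.
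\item[(b)] If $\rho_k(A)\le1$ and $A$ has finite fibers, then $F_A$ is $k$-good.
\end{enumerate}
\end{thm}

We first develop the algebra. For the rest of this subsection $A$ is finite and nonempty. Let $V=R(A)^\perp\subset\R^A$, a subspace containing $\one$ and $\iota$, and let
\[
\sigma_k(A)=\{\lambda_1e_{t_1}+\dots+\lambda_ke_{t_k}:\lambda,t\in\R^k\}.
\]
The Zariski closure of this set is a secant variety of a toric variety. In that language the next lemma is the standard description of a toric ideal, and \eqref{tangent} is Terracini's lemma. We prove what we need directly.

\begin{lem}\label{closure}
A polynomial $Q$ on $(\R^A)^k$ vanishes at $(\lambda_1e_{t_1},\dots,\lambda_ke_{t_k})$ for all $\lambda,t\in\R^k$ if and only if it vanishes at $(e^{v_1},\dots,e^{v_k})$ for all $v\in V^k$.
\end{lem}

\begin{proof}
Treating one argument at a time, we may take $k=1$. Write $Q(x)=\sum_mq_mx^m$, and group the multi-indices $m$ into classes according to the pair $(\langle m,\one\rangle,\langle m,\iota\rangle)$. The functions $\lambda^{\langle m,\one\rangle}e^{t\langle m,\iota\rangle}$ of different classes are linearly independent. So if $Q(\lambda e_t)\equiv0$, the coefficients in each class sum to zero. Two members of a class differ by a relation, so for $v\in V$ the number $e^{\langle m,v\rangle}$ is constant on classes. Hence $Q(e^v)=0$.

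Conversely, for $\lambda>0$ we have $\lambda e_t=e^v$ with $v=(\log\lambda)\one+t\iota\in V$, and $Q(\lambda e_t)$ is a polynomial in $\lambda$.
\end{proof}

Define $\Psi:V^k\to\R^A$ by $\Psi(v)=\sum_je^{v_j}$. The image of its differential at $v$ is $W(v)=\sum_je^{v_j}V$. A vector $c$ is orthogonal to $e^{v_j}V$ exactly when $ce^{v_j}\in R(A)$, so
\begin{equation}\label{tangent}
W(v)=K_A(t)^\perp\qquad\text{if }v_j\in t_j\iota+\R\one\text{ for all }j.
\end{equation}
It follows that
\begin{equation}\label{rank}
\max_{v\in V^k}\dim W(v)=|A|-\rho_k(A).
\end{equation}
To see this, fix a basis $(b_i)$ of $V$ and apply Lemma~\ref{closure} to the minors of order $|A|-\rho_k(A)+1$ of the matrix with columns $x_jb_i$, where $x_1,\dots,x_k\in\R^A$.

The next proposition explains why exactly one relation can be tolerated: the constant functions supply one extra dimension.

\begin{prop}\label{poly}
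Some nonzero polynomial $Q$ vanishes on $\sigma_k(A)+\R\one$ if and only if $\rho_k(A)\ge2$. In that case $Q$ can be chosen with $Q(x+\lambda\one)=Q(x)$ for all $x$ and $\lambda$.
\end{prop}

\begin{proof}
By Lemma~\ref{closure}, a polynomial vanishes on $\sigma_k(A)+\R\one$ if and only if it vanishes on the image of $\Phi(\lambda,v)=\lambda\one+\Psi(v)$. The differential of $\Phi$ has image $\R\one+W(v)$.

Suppose $\rho_k(A)\le1$, and choose $t$ attaining the minimum. If $K_A(t)=0$, the differential is onto at some point, by \eqref{tangent}. Otherwise $K_A(t)=\R c$ with $c\ne0$, and
\[
K_A(t_1-s,\dots,t_k-s)=\R\,ce_s\qquad(s\in\R).
\]
Distinct exponentials are linearly independent, so $\langle ce_s,\one\rangle=\sum_ac_ae^{sa}\ne0$ for some $s$. At $v_j=(t_j-s)\iota$ the hyperplane $W(v)$ then misses $\one$, and the differential is again onto. In both cases the image of $\Phi$ has interior points, so no nonzero polynomial vanishes on it.

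Suppose $\rho_k(A)\ge2$. By \eqref{rank}, the differential has rank less than $|A|$ everywhere. Since $R(A)$ is spanned by integer vectors, $V$ has a basis $(b_i)$ of integer vectors. Substituting $v_j=\sum_i(\log y_{ji})b_i$ turns the $|A|$ coordinates of $\Phi$ into rational functions of $\lambda$ and the $y_{ji}$, whose Jacobian has rank less than $|A|$. By the Jacobian criterion they are algebraically dependent over $\R$. This gives a nonzero polynomial $Q_0$ vanishing on $\sigma_k(A)+\R\one$. Take for $Q(x)$ the leading coefficient of $Q_0(x+\lambda\one)$ as a polynomial in $\lambda$. It is nonzero, vanishes on the same set, and is invariant under adding constants.
\end{proof}

To reach infinite sets we need to know that values which do not increase $\rho_k$ are unconstrained.

\begin{lem}\label{local}
Let $\emptyset\ne B\subset A$ with $\rho_k(B)=\rho_k(A)$. If a polynomial $Q$ on $\R^A$ vanishes on $\sigma_k(A)$, then $Q(f)=0$ whenever $f|_B\in\sigma_k(B)$.
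\end{lem}

\begin{proof}
The set of $t$ with $\dim K_A(t)=\rho_k(A)$ is dense, because it contains the set where a suitable minor, analytic in $t$ and not identically zero, does not vanish. For such $t$ we have $\dim K_B(t)\ge\rho_k(B)=\dim K_A(t)$, so $K_A(t)=K_B(t)$. Let $\lambda_j>0$ and $v_j=(\log\lambda_j)\one+t_j\iota$. By \eqref{tangent}, $W(v)$ contains the coordinate vector of each $a\in A\setminus B$.

Lemma~\ref{closure} gives $Q\circ\Psi=0$, and differentiating yields $\partial_aQ(\sum_j\lambda_je_{t_j})=0$. This expression is continuous in $t$ and polynomial in $\lambda$, so $\partial_aQ$ vanishes on all of $\sigma_k(A)$. By iteration, so does every derivative of $Q$ in the variables indexed by $A\setminus B$. If $f|_B\in\sigma_k(B)$, then $f$ differs from a point of $\sigma_k(A)$ only in these variables, and Taylor's formula gives $Q(f)=0$.
\end{proof}

\subsection{Two Relations Destroy Uniqueness}

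For finite $A$, fix $a_0\in A$ and identify $F_A$ with a simplex, using the masses $(p_a)_{a\ne a_0}$ as coordinates. The following construction is that of \cite{CFR}, written with a differential operator.

\begin{prop}\label{perturb}
Let $A$ be finite with $\rho_k(A)\ge2$, let $U$ be an open ball in the simplex, and let $l\ge1$. There is a nonzero $h\in C_c^\infty(U)$ with $\int h\,dp=0$ and the following property. If $\Theta_1,\Theta_2$ are carried by $F_A$ and differ by a multiple of $h\,dp$, then $X\sim_kY$ and $(X_1,\dots,X_l)=_d(Y_1,\dots,Y_l)$.
\end{prop}

\begin{proof}
Take the invariant polynomial $Q$ of Proposition~\ref{poly}. For $x\in\R^A$ put $y_a=x_a-x_{a_0}$, $a\ne a_0$. Then $Q(x)=\tilde Q(y)$ for a polynomial $\tilde Q$, and
\[
\langle p,x\rangle=\sum_{a\in A}p_ax_a=x_{a_0}+\sum_{a\ne a_0}p_ay_a.
\]
Choose a nonzero $g\ge0$ in $C_c^\infty(U)$ and set $h=\tilde Q(-\partial)^{l+1}g$. Integration by parts gives
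\begin{equation}\label{parts}
\int e^{\langle p,x\rangle}h(p)\,dp=Q(x)^{l+1}\int e^{\langle p,x\rangle}g(p)\,dp.
\end{equation}
In particular $h\ne0$. Since $Q(0)=0$, all moments of $h$ of degree at most $l$ vanish. This gives $\int h\,dp=0$ and the claim about the first $l$ coordinates.

Both sides of \eqref{parts} vanish at $x=\sum_j\lambda_je_{t_j}$. Differentiating in $\lambda$ at $0$, we obtain $\int\prod_j\langle p,e_{t_j}\rangle^{m_j}h(p)\,dp=0$ for all $m$ and $t$. By \eqref{block}, $X\sim_kY$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maink}(a)]
Pass to a finite subset of $A$ with $\rho_k\ge2$. Let $\Theta_1$ and $\Theta_2$ be the positive and negative parts of $h\,dp$, divided by their common mass.
\end{proof}

\begin{rem}
These two mixing measures are mutually singular, and hence so are the laws of $X$ and $Y$. Alternatively, $\Theta_1$ can be any mixing measure with a density bounded away from zero on some ball, and $\Theta_2=\Theta_1+\varepsilon h\,dp$ for small $\varepsilon$. For example, a P\'olya urn whose colors are four distinct integers is not determined by the laws of its partial sums.
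\end{rem}

\subsection{One Relation is Harmless}\label{pos}

We recover the law of $(X_1,\dots,X_n)$ by induction on $n$. Conditioning on $S_n$ reduces each step to finite sets of values, which is why no integrability is needed.

\begin{proof}[Proof of Theorem~\ref{maink}(b)]
Let $X\sim_kY$ be $A$-valued. Assume that $(X_1,\dots,X_{n-1})=_d(Y_1,\dots,Y_{n-1})$, which is vacuous for $n=1$. For bounded Borel $f:A\to\R$ put
\[
M(f)=\E\prod_{i=1}^nf(X_i)-\E\prod_{i=1}^nf(Y_i).
\]
When $M(f+\lambda\one)$ is expanded, the terms with fewer than $n$ factors of $f$ cancel, by exchangeability and the induction hypothesis. Thus
\begin{equation}\label{shift}
M(f+\lambda\one)=M(f).
\end{equation}
Choose a finite nonempty $B\subset A$ with $\rho_k(B)=\rho_k(A)$. We claim that
\begin{equation}\label{claim}
M(f)=0\qquad\text{whenever }f|_B\in\sigma_k(B).
\end{equation}

Let $\tau$ be the common law of $S_n$ and $T_n$. Let $\mu_s$ and $\nu_s$ be regular conditional laws of $(X_1,\dots,X_n)$ given $S_n=s$ and of $(Y_1,\dots,Y_n)$ given $T_n=s$. For $\tau$-almost every $s$, both are permutation invariant and are carried by the finite set $\{x\in A^n:\sum_ix_i=s\}$. If $m_1+\dots+m_k=n$, then $S_n$ is the sum of the coordinates of $D^m(X)$, and $D^m(X)=_dD^m(Y)$. By uniqueness of conditional laws, $D^m$ has the same law under $\mu_s$ and $\nu_s$ for almost every $s$.

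Fix an $s$ for which all of this holds, for each of the finitely many $m$. Let $A_s$ consist of $B$ and all entries of points of the fiber over $s$. It is finite, and $\rho_k(A_s)=\rho_k(B)$ by monotonicity. The expression $Q_s(f)=\int\prod_if(x_i)\,d(\mu_s-\nu_s)(x)$ is a polynomial on $\R^{A_s}$. By permutation invariance,
\[
Q_s\Big(\sum_j\lambda_je_{t_j}\Big)=\sum_{m_1+\dots+m_k=n}\binom{n}{m_1,\dots,m_k}\lambda^m\int e^{\langle t,D^m\rangle}\,d(\mu_s-\nu_s)=0.
\]
Lemma~\ref{local} now shows that $Q_s(f)=0$ whenever $f|_B\in\sigma_k(B)$. Since $M(f)=\int Q_s(f)\,d\tau(s)$, this proves \eqref{claim}.

Fix the values of $f$ off $B$. Then $M(f)$ is a polynomial in $f|_B$, and by \eqref{shift} and \eqref{claim} it vanishes on $\sigma_k(B)+\R\one$. As $\rho_k(B)\le1$, Proposition~\ref{poly} shows that it is zero. So $M(f)=0$ for every $f$. Extracting the coefficient of $\lambda_1\cdots\lambda_n$ in $M(\sum_i\lambda_if_i)$ and using exchangeability, we get $\E\prod_if_i(X_i)=\E\prod_if_i(Y_i)$ for all bounded Borel $f_1,\dots,f_n$. This completes the induction.
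\end{proof}

Theorems~\ref{main} and \ref{maink} are now proved.

\begin{rem}
The proof uses only the first $n$ terms. If $\rho(A)\le1$, the laws of $S_1,\dots,S_n$ therefore determine the law of an $A$-valued exchangeable vector $(X_1,\dots,X_n)$, whether or not it extends to an infinite exchangeable sequence.
\end{rem}

\subsection{How Many Sums Must Be Observed Together}

The number $\rho_k$ can be estimated without computing a rank. The upper bound below is a form of Palatini's lemma on secant varieties.

\begin{lem}\label{bounds}
Let $A$ be finite and nonempty, with differences spanning a space of dimension $r$ over $\mathbb{Q}$. Then
\[
|A|-k(r+1)\le\rho_k(A)\le\max\{\rho(A)-2k+2,\,0\}.
\]
\end{lem}

\begin{proof}
The lower bound follows from \eqref{rank} and $\dim V=r+1$. For the upper bound it suffices to show that $\rho_{k+1}(A)\le\max\{\rho_k(A)-2,0\}$. Put $G_c(s)=\sum_ac_ae^{sa}$, so that $c\mapsto G_c$ is linear and injective. If $ce_s\in R(A)$, then $G_c(s)=G_c'(s)=0$.

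Let $t$ attain $\rho_k(A)$. If $K_A(t)$ contains independent vectors $c$ and $\tilde c$, the Wronskian of the analytic functions $G_c$ and $G_{\tilde c}$ is nonzero at some $s$. The two linear conditions at $s$ are then independent on $K_A(t)$, so $\dim K_A(t,s)\le\rho_k(A)-2$. If $K_A(t)=\R c$ with $c\neq0$, any $s$ with $G_c(s)\ne0$ gives $K_A(t,s)=0$. If $K_A(t)=0$, every $s$ does.
\end{proof}

\begin{cor}
If $A$ is Borel and $\rho(A)\le2k-1$, then $F_A$ is $k$-good. If $A\subset\mathbb{Q}$, then $F_A$ is $k$-good if and only if $|A|\le2k+1$.
\end{cor}

\begin{proof}
In the first case $A$ has finite fibers, and Lemma~\ref{bounds} gives $\rho_k(A)\le1$. A set of $N\ge2$ rationals has $r=1$ and $\rho=N-2$, so Lemma~\ref{bounds} gives $\rho_k=\max\{N-2k,0\}$. Apply Theorem~\ref{maink}.
\end{proof}

For $A=\{0,1,\dots,2k+1\}$ the counterexample is explicit. In Proposition~\ref{perturb} one can take $Q(x)=\det(x_{i+j+1}-x_{i+j})_{0\le i,j\le k}$, since on $\sigma_k(A)+\R\one$ this matrix is a sum of $k$ matrices of rank at most one.

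\subsection{How Small a Counterexample Can Be}\label{small}

We now restrict the size of the mixing measure, as Evans and Zhou did. Give $P^+$ the bounded Lipschitz metric
\[
d(\mu,\nu)=\sup\Big\{\int f\,d(\mu-\nu):\ |f|\le1,\ \mathrm{Lip}(f)\le1\Big\},
\]
and let $\mathcal H^k$ be the corresponding $k$-dimensional Hausdorff measure. Write $\mathcal L_\mu(s)=\int e^{-sx}d\mu(x)$.

\begin{thm}\label{null}
Suppose $\Theta_1$ is carried by a Borel set $E\subset P^+$ with $\mathcal H^k(E)=0$. Then every exchangeable $Y$ with $X\sim_kY$ satisfies $X=_dY$.
\end{thm}

The use of Fubini's theorem below follows the proof that typical linear projections are almost surely injective; see Bara\'nski, Gutman and \'Spiewak \cite{BGS}. We have only a $k$-parameter family of projections, and analyticity makes up for this.

\begin{proof}
By inner regularity we may take $E$ to be $\sigma$-compact. Since $Y_1=_dX_1$, the measure $\Theta_2$ is also carried by $P^+$. For $s\in(0,\infty)^k$ let $\pi_s(\mu)=(\mathcal L_\mu(s_1),\dots,\mathcal L_\mu(s_k))\in[0,1]^k$. By \eqref{block}, $\pi_s$ has the same moments under $\Theta_1$ and $\Theta_2$, and hence the same law. Put
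\[
Z=\{(\nu,s):\ \pi_s(\mu)=\pi_s(\nu)\text{ for some }\mu\in E\setminus\{\nu\}\}\subset P^+\times(0,\infty)^k.
\]
This set is Borel. Indeed, it is a countable union of the closed sets obtained by requiring that $\mu$ lie in a given compact subset of $E$ and that $d(\mu,\nu)\ge1/l$.

Fix $\nu\in P^+$. We claim that $Z_\nu=\{s:(\nu,s)\in Z\}$ is Lebesgue null. For $\mu\ne\nu$ the function $G_\mu=\mathcal L_\mu-\mathcal L_\nu$ is analytic and not identically zero on $(0,\infty)$, so its zeros have finite order. Thus if $\mu$ witnesses $s\in Z_\nu$, there are integers $m_j\ge0$ and $l\ge1$, and compact intervals $I_j\subset(0,\infty)$ with rational endpoints, such that for each $j$
\begin{equation}\label{simple}
|G_\mu^{(m_j+1)}|\ge1/l\text{ on }I_j,\qquad G_\mu^{(m_j)}\text{ has a zero in }I_j,
\end{equation}
and this zero, necessarily unique, is $s_j$.

Fix one of the countably many choices of $l$, $(m_j)$ and $(I_j)$. Let $E'$ be the set of $\mu\in E$ satisfying \eqref{simple}, and call the zeros $z_j(\mu)$. For $\mu,\mu'\in E'$,
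\[
\frac{|z_j(\mu)-z_j(\mu')|}{l}\le\big|G_\mu^{(m_j)}(z_j(\mu'))\big|=\big|(\mathcal L_\mu-\mathcal L_{\mu'})^{(m_j)}(z_j(\mu'))\big|\le C\,d(\mu,\mu').
\]
The last step holds because the functions $x^{m_j}e^{-ux}$, $u\in I_j$, are uniformly bounded and uniformly Lipschitz on $[0,\infty)$. So $z=(z_1,\dots,z_k)$ is Lipschitz on $E'$, and $z(E')$ is Lebesgue null. These sets cover $Z_\nu$, which proves the claim.

By Fubini's theorem there is an $s$ such that $(\nu,s)\notin Z$ for $(\Theta_1+\Theta_2)$-almost every $\nu$. For compact $H\subset E$, the sets $H$ and $\pi_s^{-1}(\pi_sH)$ then differ by a set that is null for both measures. Hence
\[
\Theta_1(H)=\Theta_1(\pi_s^{-1}(\pi_sH))=\Theta_2(\pi_s^{-1}(\pi_sH))=\Theta_2(H).
\]
By inner regularity the two measures agree on Borel subsets of $E$. Since $\Theta_1(E)=1$, they are equal.
\end{proof}

For $k=1$, zero length cannot be replaced by finite length. The example below also gives a short proof of Lin's theorem. It rests on the identity between averages over a circle and over a segment that appears in \'Asgeirsson's mean value theorem for the wave equation.

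\begin{prop}
There are $\{0,1,2,3\}$-valued exchangeable sequences $X\ne_dY$ with $S_n=_dT_n$ for all $n$, such that $\Theta_1$ is carried by a segment and $\Theta_2$ by an ellipse.
\end{prop}

\begin{proof}
Let $\phi$ be uniform on $[0,2\pi]$, and let $\Theta_1$ and $\Theta_2$ be the laws of
\begin{align*}
p&=\tfrac14(1,1,1,1)+\tfrac{\cos\phi}{10}(1,-1,1,-1),\\
p'&=\tfrac14(1,1,1,1)+\tfrac{\cos\phi}{10}(1,-1,-1,1)+\tfrac{\sin\phi}{10}(0,2,-2,0).
\end{align*}
These are probability vectors because $\sqrt5/10<1/4$. Their generating functions are $\frac14(1+z+z^2+z^3)$ plus, respectively,
\[
\frac{1-z}{10}(1+z^2)\cos\phi\qquad\text{and}\qquad\frac{1-z}{10}\big((1-z^2)\cos\phi+2z\sin\phi\big).
\]
Since $(1-z^2)^2+(2z)^2=(1+z^2)^2$, the two generating functions have the same law for each real $z$. Taking $n$th moments gives $\E z^{S_n}=\E z^{T_n}$. However, $\mathbb P(X_1=X_2=1)=\frac1{16}+\frac1{200}$, whereas $\mathbb P(Y_1=Y_2=1)=\frac1{16}+\frac5{200}$.
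\end{proof}

\begin{rem}
For $k\ge2$ we leave open whether Theorem~\ref{null} is sharp, and whether finite fibers are needed in Theorem~\ref{maink}(b). Neither point affects Question~\ref{q1}.
\end{rem}

\subsection{The Normal Case}\label{normal}

Let $\mathcal N$ be the class of normal laws, parametrized by mean and variance $(x,y)\in\R\times[0,\infty)$. Lin \cite{L} proved uniqueness when the random variance has an exponential moment, and pointed out that the general case calls for a M\"untz theorem with exponents $1/n$. Such a theorem is classical (see \cite{BE}), and we use it in the form of Blaschke's condition. For uniqueness from $S_1$ alone, under restrictions on the support of the mixing measure, see \cite{NN}.

\begin{thm}
Let $\Lambda$ be a set of positive integers. The laws of $S_n$, $n\in\Lambda$, distinguish all mixing measures carried by $\mathcal N$ if and only if $\sum_{n\in\Lambda}1/n=\infty$. In particular, $\mathcal N$ is good.
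\end{thm}

\begin{proof}
For $u\in\R$ and $\Re z\ge0$ put $H(u,z)=\int e^{iux-zy}\,d(\Theta_1-\Theta_2)(x,y)$. Computing the characteristic functions of $S_n/n$ and $T_n/n$, we see that $S_n=_dT_n$ if and only if $H(u,u^2/(2n))=0$ for all $u$.

Suppose the series diverges and $S_n=_dT_n$ for $n\in\Lambda$. For $u\ne0$, the function $H(u,\cdot)$ is bounded and holomorphic on $\Re z>0$. Its zeros $z_n=u^2/(2n)$ violate Blaschke's condition $\sum\Re z_n/(1+|z_n|^2)<\infty$, so it vanishes identically. By continuity $H=0$, and uniqueness of Fourier--Laplace transforms gives $\Theta_1=\Theta_2$.

Suppose the series converges. For $\Re z\ge0$, $z\ne0$, set
\[
G(z)=\exp(-z^{1/2}-z^{-1/2})\prod_{n\in\Lambda}\frac{z-1/n}{z+1/n},
\]
and let $G(0)=0$. Each factor of the product has modulus at most $1$, and for $j\ge1$ its $j$th derivative has modulus at most $2\,j!\,n^{-1}|z|^{-j-1}$. By Leibniz's rule, the $j$th derivative of the product is $O(1+|z|^{-2j})$. Also $\Re z^{\pm1/2}\ge|z|^{\pm1/2}/\sqrt2$. Hence $G$ lies in the Hardy space $H^2$ of the half-plane and is a Schwartz function on the imaginary axis. By the Paley--Wiener theorem, $G$ is the Laplace transform of a nonzero Schwartz function $g$ vanishing on $(-\infty,0)$. It is real because $G(\bar z)=\overline{G(z)}$.

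Choose a smooth, real, even $\psi\ne0$ supported in $\{1\le|u|\le2\}$, and put
\[
h(x,y)=\frac1{2\pi}\int e^{-iux}\,\psi(u)\,\frac{u^2}2\,g\Big(\frac{u^2y}2\Big)\,du.
\]
This is a nonzero real Schwartz function that vanishes for $y<0$, and its integral is zero since $\psi(0)=0$. For $u\ne0$ we have $\iint e^{iux-zy}h\,dx\,dy=\psi(u)G(2z/u^2)$, which vanishes at $z=u^2/(2n)$ for $n\in\Lambda$. The normalized positive and negative parts of $h$ are therefore distinct mixing measures with $S_n=_dT_n$ for all $n\in\Lambda$.
\end{proof}

\section{The Problem in Continuous Time}

For a Borel set $A\subset\R\setminus\{0\}$, let $\mathrm{CP}(A)$ be the class of compound Poisson processes, without drift, whose finite L\'evy measure $\nu$ is carried by $A$. A mixture from this class is obtained by choosing $\nu$ at random. The class is \textbf{good} if any two such mixtures with $S_t=_dT_t$ for each $t\ge0$ have the same law as processes.

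Lin \cite[Subsection 3.2]{L} transferred the discrete problem to this setting for nonnegative jumps and normalized total rate, and the first paragraph of the proof below is that transfer. We allow signed jumps and arbitrary random rates.

\begin{thm}
The class $\mathrm{CP}(A)$ is good if and only if $\rho(A\cup\{0\})\le1$.
\end{thm}

\begin{proof}
Suppose $\rho(A\cup\{0\})\ge2$. Theorem~\ref{main} gives $X\ne_dY$, with values in a finite subset of $A\cup\{0\}$, such that $X\sim_1Y$. Run their partial sums along an independent Poisson process of rate one. The resulting mixtures have equal marginals, and their random L\'evy measures are the restrictions to $A$ of the random measures directing $X$ and $Y$. The long-run jump frequencies recover these restrictions, and hence the directing measures. So the two processes differ in law.

Suppose $\rho(A\cup\{0\})\le1$ and $S_t=_dT_t$ for all $t$. Let $c$ span $R(A\cup\{0\})$, with $c=0$ allowed. Put
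\[
B=\{a\in A:c_a\ne0\},\qquad C=A\setminus B,\qquad V_0=\Big\{v\in\R^B:\sum_{b\in B}c_bv_b=0\Big\}.
\]
Fix a bounded Borel $g\ge0$ on $C$. Let $H(w)$ be the difference, between the two mixtures, of
\[
\E\exp\Big(-\sum_{b\in B}w_b\,\nu(\{b\})-\int_Cg\,d\nu\Big).
\]
This function is holomorphic where all $\Re w_b>0$, and continuous up to the boundary. Laplace functionals determine the law of a random measure, so it suffices to show that $H=0$.

For $t>\|g\|_\infty$ and $v\in V_0$, let $f=e^{iv}$ on $B$ and $f=1-g/t$ on $C$. Take two finite lists of elements of $A$ with the same sum, and pad the shorter with zeros. Their multiplicities then differ by a multiple of $c$, so the product of $f$ over the two lists is the same. Conditioning on the value of $S_t$, respectively $T_t$, we conclude that the product of $f$ over the jumps up to time $t$ has the same expectation for both mixtures. That expectation is $\E\exp(t\int(f-1)\,d\nu)$. Hence
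\begin{equation}\label{zero}
H(\omega(t,v))=0,\qquad\text{where }\omega(t,v)=t(\one-e^{iv}).
\end{equation}

If $c=0$, then $B$ is empty and we are done. Otherwise $V_0$ is a hyperplane containing $\iota$. Choose $u\in\R$ with $e^{iub}\ne1$ for all $b\in B$ and $\sum_{b\in B}c_b(e^{-iub}-1)\ne0$, and fix $t_0>\|g\|_\infty$. All coordinates of $\omega(t_0,u\iota)$ have positive real part. Regard $\omega$ as a holomorphic map on $\mathbb C\times(V_0\otimes\mathbb C)$. Its differential at $(t_0,u\iota)$ has image
\[
e^{iu\iota}\big(\mathbb C\,(e^{-iu\iota}-\one)+V_0\otimes\mathbb C\big)=\mathbb C^B.
\]
By \eqref{zero}, the holomorphic function $H\circ\omega$ vanishes at all real points near $(t_0,u\iota)$, and hence at all nearby complex points. Since $\omega$ is a submersion there, $H$ vanishes on a nonempty open set. Therefore $H=0$.
\end{proof}

\end{document}
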